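\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz-cd}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{madef}[theo]{Definition}
\newtheorem{madeflemma}[theo]{Definition/Lemma}
\newtheorem{rmq}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MD}{\mathcal{MD}}
\newcommand{\LD}{\mathcal{LD}}
\newcommand{\tLD}{\widetilde{\mathcal{LD}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Cyc}{\mathcal{Z}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
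\newcommand{\h}{\mathfrak{h}}
\newcommand{\zero}{\hat{0}}
\newcommand{\un}{\hat{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\title{Lattice diagrams, round flats and Orlik--Solomon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, for every matroid, a combinatorial quasi-free differential graded model of its Orlik--Solomon algebra, compatible with the cooperadic structure. It contains Coron's cdga of modular diagrams, which was known to be a model for supersolvable matroids. If all the round flats of a matroid are supersolvable, we show that modular diagrams alone model the Orlik--Solomon algebra exactly when that algebra is Koszul. A matroid of rank $3$ on $13$ points shows that the hypothesis cannot be dropped. It follows that being modeled by modular diagrams is equivalent neither to supersolvability nor to Koszulness, contrary to a conjecture of Coron.
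\end{abstract}

\section{Introduction}
In his proof of the formality of the little $2$-disk operad, Kontsevich \cite{Kon} replaced the cohomology ring of the configuration space of $n$ points in the plane by a commutative differential graded algebra (cdga) spanned by graphs; see also Lambrechts and Voli\'c \cite{LV}. This cdga is quasi-free, meaning that it is free once the differential is forgotten, and it is compatible with the cooperadic structure. The ring in question is a special case of the Orlik--Solomon algebra $\OS(\L)$ of a matroid, or equivalently of a geometric lattice $\L$ \cite{OS}. One may ask for a model of the same kind for all of these algebras.

Coron \cite{Cor} attached to $\L$ a quasi-free cdga $\MD(\L)$, spanned by matroids which contain $\L$ as a modular flat, together with a morphism $\I_\L:\MD(\L)\to\OS(\L)$. His main theorem is that $\I_\L$ is a quasi-isomorphism when $\L$ is supersolvable. He conjectured \cite[Conjecture 6.4]{Cor} that the following conditions are equivalent:
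\begin{itemize}
\item[(S)] $\L$ is supersolvable;
\item[(K)] $\OS(\L)$ is Koszul;
\item[(Q)] $\I_\L$ is a quasi-isomorphism.
\end{itemize}
That (S) implies (K) is classical \cite{SY}. Le, Lowen and McCullough \cite{LLM} recently disproved the converse, using complete principal truncations and generalized parallel connections. This leaves two problems: to find a model when $\L$ is not supersolvable, and to locate (Q) relative to (S) and (K).

After recalling the construction of $\MD(\L)$ in Section \ref{secMD}, we solve the first problem in Section \ref{secLD}. A modular diagram is determined by a family of cycles labeled by flats of $\L$. Dropping the matroid axioms on this family gives a quasi-free cdga $\LD(\L)\supset\MD(\L)$ of \emph{lattice diagrams}. Theorem \ref{theomodel} shows that $\LD(\L)$ is a model of $\OS(\L)$ for every geometric lattice $\L$. In Section \ref{secstruct} we extend Coron's cooperadic structure to $\LD$, and show that the quasi-isomorphisms respect it.

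In Section \ref{secround} we return to $\MD(\L)$. A flat is \emph{round} if it is not the union of two smaller flats. We deduce from Tutte's path theorem that the generators of $\MD(\L)$ are carried by round flats. Theorem \ref{theoround} then shows that if the round flats of $\L$ are supersolvable, $\MD(\L)$ computes the cohomology of the holonomy Lie algebra, and (Q) is equivalent to (K). In particular (Q) holds for all iterated generalized parallel connections of supersolvable matroids, so (Q) does not imply (S).

The natural repair of the conjecture would be that (Q) and (K) are always equivalent. Theorem \ref{theoex} in Section \ref{seckos} disproves this with a matroid of rank $3$ which satisfies (K) but not (Q). Its Poincar\'e polynomial does not split over $\mathbb Z$, and its Koszulness is proved by a different method from that of \cite{LLM}. We do not decide whether (Q) implies (K) in general, but we reduce that question to round matroids.

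\section{The cdga of modular diagrams}\label{secMD}
We work over $\Q$. Throughout, $\L$ is a geometric lattice of positive rank, and we identify flats with sets of atoms. We write $A+j$ and $A-j$ for $A\cup\{j\}$ and $A\setminus\{j\}$. A \emph{cycle} of a matroid is a union of circuits, and the \emph{nullity} of a set $A$ is $|A|-\rk A$.

\begin{madef}[Modular diagrams \cite{Cor}]
A \emph{modular diagram} is a matroid $\E$ on $\At(\L)\sqcup J$, with $J$ finite and linearly ordered, which restricts on $\At(\L)$ to the matroid of $\L$, and whose flats $Y$ all satisfy
\begin{equation}\label{eqmod}
\rk Y+\rk\L=\rk(Y\cup\At(\L))+\rk(Y\cap\At(\L)).
\end{equation}
We put $N=\E/\At(\L)$ and give the diagram the degree $|J|-2\rk N$. The space $\MD(\L)$ is spanned by isomorphism classes of modular diagrams, with two relations. Reordering $J$ multiplies a diagram by the sign of the permutation, and a diagram is zero if a connected component of $\E$ lies in $J$.

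The differential is the alternating sum of the contractions of the non-loops of $N$. The product is the generalized parallel connection along $\L$. The morphism $\I_\L$ sends a diagram to $\prod_{j\in J}e_{H_j}$ if every $j\in J$ is parallel to an atom $H_j$, and to zero otherwise.
\end{madef}

\begin{rmq}
Coron allows further atoms and imposes five relations. His second and third relations remove the atoms outside $\L$ and $J$, and we record an element of $J$ lying in $\L$ as a parallel copy. His first and fourth relations are ours. His fifth is then redundant: a diagram to which it applies has a coloop or a series pair in $J$, and exchanging the elements of a series pair is an odd automorphism.
\end{rmq}

For $A\subset J$ let $F_A=\cl_\E(A)\cap\At(\L)$, and let $w_A$ be the nullity of $A$ in $N$. We call $F_J$ the \emph{grading} of the diagram and $w_J$ its \emph{weight}. Both are preserved by $\d$ and by $\I_\L$. We will use the following results.

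\begin{theo}[{\cite[Section 4]{Cor}}]\label{theocoron}
The algebra $\MD(\L)$ is free on the nonzero diagrams for which $N$ is nonempty and connected. For every flat $G>\zero$, the span of the diagrams of grading at most $G$ is $\MD([\zero,G])$. If $\L$ is supersolvable, then $\I_\L$ is a quasi-isomorphism.
\end{theo}

\begin{lemma}\label{lemmalabels}
Let $\E$ be a modular diagram and let $A\subset J$.
\begin{enumerate}
\item[(i)] For $X\subset\At(\L)$ we have $\rk_\E(A\cup X)=\rk_N A+\rk(F_A\vee X)$.
\item[(ii)] The nullity of $A$ in $\E$ is $w_A-\rk F_A$. The pair $(F_A,w_A)$ depends only on the largest cycle of $N$ inside $A$. If $C$ is a circuit of $N$, then $F_C$ is an atom or $\zero$.
\item[(iii)] For any basis $B$ of $N|A$, the flat $F_A$ is the join of the $F_C$ over the fundamental circuits $C\subset A$ of $B$. In particular, if $i,j\in\cl_N(A)$ then $F_{A+i+j}=F_{A+i}\vee F_{A+j}$.
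\end{enumerate}
\end{lemma}
\begin{proof}
The modular law gives $\cl_\E(A\cup X)\cap\At(\L)=F_A\vee X$, so (i) follows from \eqref{eqmod}. Taking $X=\emptyset$ gives the first claim of (ii), and hence the last. A coloop of $N|A$ is a coloop of $\E|A$, so removing it changes neither nullity, and therefore does not change $F_A$.

For (iii), let $X\le F_A$ be the join in question. By (ii) we have $F_B=\zero$ and $F_{B+i}\le X$ for all $i\in A$. By (i), $B\cup X$ spans $A$ in $\E$. Hence $F_A\le F_B\vee X=X$.
\end{proof}

We also record a standard form of Nakayama's lemma.

\begin{lemma}\label{lemmanak}
Let $R$ be a cdga graded by weights in $\N$, with $R_0=\Q$. Let $M$ be a dg $R$-module graded by weights in $\N$ which is free as a graded module, and put $\overline M=M\otimes_R\Q$. If $M$ is acyclic then so is $\overline M$. If $\mathrm H(R)=\Q$ then $M\to\overline M$ is a quasi-isomorphism.
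\end{lemma}
\begin{proof}
The complex $M_w$ has a finite filtration with quotients $R_i\otimes\overline M_{w-i}$. Those with $i>0$ are acyclic if $\mathrm H(R)=\Q$, and also if $\overline M$ is acyclic in weights less than $w$. The first claim follows by induction on $w$.
\end{proof}

\section{The cdga of lattice diagrams}\label{secLD}
Let $P$ be the set of pairs $(F,w)\in\L\times\N$ with $w\ge\rk F$, ordered by
\[
(F,w)\le(G,v)\iff F\le G\ \text{ and }\ \rk G-\rk F\le v-w.
\]
The map $(F,w)\mapsto(F,w-\rk F)$ identifies $P$ with the product poset $\L\times\N$. We make $P$ a commutative monoid by $(F,w)(G,v)=(F\vee G,w+v)$. Its unit $(\zero,0)$ is its least element, denoted by $0$. For flats $F\le G$ and $X$, semimodularity gives
\begin{equation}\label{eqsub}
\rk(G\vee X)-\rk(F\vee X)\le\rk G-\rk F,
\end{equation}
so the multiplication is strictly increasing in each variable.

\begin{madef}[Lattice diagrams]
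A \emph{lattice diagram} $\Gamma=(J,\Cyc,\phi)$ consists of
\begin{itemize}
\item a finite linearly ordered set $J$;
\item a family $\Cyc$ of subsets of $J$, called \emph{cycles}, which is closed under unions and contains $\emptyset$ and $J$;
\item a strictly increasing map $\phi:\Cyc\to P$ with $\phi(\emptyset)=0$.
\end{itemize}
For $A\subset J$ we let $A^\circ$ be the largest cycle inside $A$, and we put $\phi(A)=(F_A,w_A):=\phi(A^\circ)$. The degree of $\Gamma$ is $2w_J-|J|$.
\end{madef}

The extended map $\phi$ determines $\Cyc$, since $A$ is a cycle exactly when $\phi(A-j)\ne\phi(A)$ for all $j\in A$. An element $j$ is \emph{contractible} if $\phi(\{j\})=0$. In that case the contraction $\Gamma/j$ is the diagram on $J-j$ with cycles $Z-j$, for $Z\in\Cyc$, and with labels $A\mapsto\phi(A+j)$. The product $\Gamma\Gamma'$ is the diagram on the concatenation $J\sqcup J'$ with cycles $Z\sqcup Z'$ and with labels $A\sqcup A'\mapsto\phi(A)\phi'(A')$. A nonempty diagram is \emph{connected} if it is not, up to reordering, a product of two nonempty diagrams. It is \emph{null} if $F_J=\zero$.

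\begin{madeflemma}\label{deflemmaLD}
Let $\tLD(\L)$ be the span of the isomorphism classes of lattice diagrams, where reordering $J$ acts by the sign. With the above product and the differential
\[
\d\Gamma=\sum_{j_i\text{ contractible}}(-1)^{i+1}\,\Gamma/j_i,\qquad J=\{j_1<\dots<j_k\},
\]
it is a cdga graded by $\phi(J)\in P$. It is free on the nonzero connected diagrams. We denote by $\LD(\L)$ its quotient by the dg ideal generated by the null diagrams.
\end{madeflemma}
\begin{proof}
Contraction preserves $\phi(J)$. The double contraction $\Gamma/i/j$ is defined exactly when $\phi(\{i,j\})=0$, and it has labels $A\mapsto\phi(A+i+j)$. Both statements are symmetric in $i$ and $j$, so $\d^2=0$. The degree has the parity of $|J|$, which gives graded commutativity and the Leibniz rule.

Call $S\subset J$ a separator if $\phi(A)=\phi(A\cap S)\phi(A\setminus S)$ for all $A$. A separator and its complement are cycles, and $\Gamma$ is the product of its restrictions to them. Given two separators, each $\phi(A)$ is a product of four factors, which shows that their intersection is a separator. The separators thus form a Boolean algebra. Its atoms give the unique decomposition of $\Gamma$ into connected diagrams, and freeness follows.
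\end{proof}

In particular $\LD(\L)$ is free on the nonzero connected diagrams which are not null.

By Lemma \ref{lemmalabels}(ii), a modular diagram without coloops in $J$ defines a lattice diagram, with the cycles of $N$ and the labels $(F_Z,w_Z)$. By Lemma \ref{lemmalabels}(i) this lattice diagram determines $\E$. Contractions and products correspond. By Lemma \ref{lemmalabels}(iii) the connected factors are the components of $N$, and the null ones are the components of $\E$ inside $J$. Therefore $\MD(\L)$ is the sub-cdga of $\LD(\L)$ generated by a subset of the free generators.

To compute the cohomology we use the simplest non-modular diagrams. For a chain $0<x_1<\dots<x_k$ in $P$, let $[x_1|\cdots|x_k]$ be the diagram on $\{1,\dots,k\}$ whose cycles are the initial segments, labeled by the $x_i$. We have
\begin{equation}\label{eqchain}
\d[x_1|\cdots|x_k]=\sum_{i=1}^{k-1}(-1)^i[x_1|\cdots|\widehat{x_i}|\cdots|x_k].
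\end{equation}
The chains ending at $x$ therefore span a subcomplex $\Ch_x$ of the component $\tLD(\L)_x$, with $\Ch_0=\Q$. A symbol $[x_1|\cdots|x_k]$ in which $0\le x_1\le\dots\le x_k$ has a repetition is called degenerate, and is set to zero. For a diagram $\Gamma$ put
\[
\theta(\Gamma)=\sum_\sigma\sgn(\sigma)\,[\phi(A_1)|\cdots|\phi(A_k)],
\]
where $\sigma$ runs over the orderings of $J$ and $A_1\subset\dots\subset A_k$ are the initial segments of $\sigma$. A term is nondegenerate exactly when all the $A_i$ are cycles.

\begin{lemma}\label{lemmachains}
For every $x\in P$, the inclusion $\Ch_x\subset\tLD(\L)_x$ is a quasi-isomorphism, and $\theta$ is a chain map which is left inverse to it.
\end{lemma}
\begin{proof}
View $\Cyc$ as a lattice $D$ under inclusion, and put $s_j=(J-j)^\circ$. Every cycle $Z$ is the meet of the $s_j$ with $j\notin Z$, and $j\in Z$ if and only if $Z\not\le s_j$. It follows that a diagram in $\tLD(\L)_x$ amounts to the following data:
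\begin{itemize}
\item a finite lattice $D$ with a strictly increasing map $\phi:D\to P$ sending its bottom to $0$ and its top to $x$;
\item a family $(s_j)_{j\in J}$ of elements other than the top, which includes every meet-irreducible element.
\end{itemize}
If two of the $s_j$ coincide, the diagram has an odd automorphism and vanishes. So we may assume that they are distinct. Contracting $j$ replaces $D$ by the set of meets of the remaining elements. If $s_j$ is meet-reducible, then $j$ is contractible and $D$ is unchanged. Otherwise the contraction, when defined, decreases $|D|$.

Filter by $|D|$. The associated graded complex has one summand for each isomorphism class of pairs $(D,\phi)$. This summand is the space of coinvariants, under the finite group $\mathrm{Aut}(D,\phi)$, of the augmented chain complex of the simplex whose vertices are the meet-reducible elements other than the top. It is acyclic unless there is no such element, that is, unless $D$ is a chain. The chains contribute exactly $\Ch_x$. The filtration is exhaustive and bounded below, so the first claim follows.

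Clearly $\theta$ is the identity on $\Ch_x$. Apply formula \eqref{eqchain} to all the terms of $\theta(\Gamma)$, including the degenerate ones. The results cancel in pairs, by exchanging the elements in positions $i$ and $i+1$. Now consider a degenerate term. Its last two entries differ because $J$ is a cycle. If $\phi(A_1)\ne0$ its boundary is therefore zero, since the two faces at a repetition cancel and the others are degenerate. If $\phi(A_1)=0$ its boundary is $-[\phi(A_2)|\cdots|\phi(A_k)]$. Terms of this last kind add up to $-\theta(\d\Gamma)$, so $\d\theta(\Gamma)=\theta(\d\Gamma)$.
\end{proof}

Put $\W_F=\Ch_{(F,\rk F)}$ and $\W(\L)=\bigoplus_{F\in\L}\W_F$. This is the classical complex of chains of flats. Give it the following product: the product of two chains ending at $F$ and $G$ is their signed shuffle, formed with joins, if $\rk(F\vee G)=\rk F+\rk G$, and is zero otherwise (compare \cite{Yuz}). By Folkman \cite{Fol}, the cohomology of $\W_F$ is carried by the maximal chains. By Orlik and Solomon \cite{OS} (see \cite[Sections 3.4 and 4.5]{OT}), the assignment $e_H\mapsto[H]$ identifies $\OS(\L)$ with the algebra of cocycles spanned by maximal chains of the intervals $[\zero,F]$. It thus defines a quasi-isomorphism $\iota:\OS(\L)\to\W(\L)$.

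Define $\bar\theta:\LD(\L)\to\W(\L)$ by $\bar\theta(\Gamma)=\theta(\Gamma)$ if $w_J=\rk F_J$, and $\bar\theta(\Gamma)=0$ otherwise. A diagram with a null factor has $w_J>\rk F_J$, so this is well defined.

\begin{theo}\label{theomodel}
For every geometric lattice $\L$, the quasi-free cdga $\LD(\L)$ is a model of $\OS(\L)$. More precisely, there is a commutative square of cdgas
\[
\begin{tikzcd}
\MD(\L)\arrow[r,"\I_\L"]\arrow[d,hook]&\OS(\L)\arrow[d,"\iota"]\\
\LD(\L)\arrow[r,"\bar\theta"]&\W(\L)
\end{tikzcd}
\]
in which $\bar\theta$ and $\iota$ are quasi-isomorphisms.
\end{theo}
\begin{proof}
Call an ordering of $J$ admissible if all its initial segments are cycles. The admissible orderings of $\Gamma\Gamma'$ are the shuffles of admissible orderings of $\Gamma$ and $\Gamma'$. Hence $\bar\theta$ is multiplicative. If a modular diagram has an admissible ordering, then $w_J\ge|J|$ and $N$ consists of loops. So both composites in the square vanish on a modular diagram unless it is a product of one-element diagrams, and on those they agree.

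Let $R\subset\tLD(\L)$ be the sub-cdga spanned by the diagrams with $F_J=\zero$. Let $M_F$ be the span of the diagrams with $F_J=F$. By Definition/Lemma \ref{deflemmaLD}, $M_F$ is free as a graded $R$-module, and $M_F\otimes_R\Q$ is the part of $\LD(\L)$ of grading $F$.

Let $\nu\in\N$ and $x=(F,\rk F+\nu)$. The interval $[0,x]$ is the product of $[\zero,F]$ with the chain $\{0,\dots,\nu\}$. The composite
\[
\W_F\otimes\Ch_{(\zero,\nu)}\xrightarrow{\text{product}}\tLD(\L)_x\xrightarrow{\ \theta\ }\Ch_x
\]
is the shuffle map. Each of the three complexes of chains is the chain complex of the order complex of an interval, relative to the simplices missing one of its ends. The relative Eilenberg--Zilber theorem therefore shows that the composite is a quasi-isomorphism.

Summing over $\nu$ and using Lemma \ref{lemmachains}, we find that the product $\W_F\otimes R\to M_F$ is a quasi-isomorphism. Lemma \ref{lemmanak}, applied to its cone, shows that $\W_F\to M_F\otimes_R\Q$ is a quasi-isomorphism. Since $\bar\theta$ is left inverse to this map, it is one as well.
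\end{proof}

\section{The cooperadic structure on $\LD$}\label{secstruct}
Following \cite[Section 5]{Cor}, a \emph{$\mathcal{GL}$-cooperad} of cdgas is a collection of cdgas $\mathcal O(\L)$ with morphisms
\[
\Delta_F:\mathcal O(\L)\to\mathcal O([\zero,F])\otimes\mathcal O([F,\un]),\qquad\zero<F<\un,
\]
which are coassociative along chains $F_1<F_2$. For $\OS$, the coproduct sends $e_H$ to $e_H\otimes1$ if $H\le F$, and to $1\otimes e_{F\vee H}$ otherwise. For $\MD$, it is the signed sum of the terms $\E|Y\otimes\E/Y$ over the flats $Y$ of $\E$ with $Y\cap\At(\L)=F$.

Let $Z$ be a cycle of a lattice diagram $\Gamma$, with $F_Z\le F$. The cycles inside $Z$ form a diagram $\Gamma|Z$ of $[\zero,F]$. The sets $A\subset J\setminus Z$ for which $Z\cup A$ is a cycle, labeled by $(F\vee F_{Z\cup A},\,w_{Z\cup A}-w_Z)$, form a diagram $\Gamma/Z$ of $[F,\un]$, by \eqref{eqsub}. We set
\[
\Delta_F(\Gamma)=\sum_{Z\in\Cyc,\ F_Z\le F}\epsilon(Z)\,\Gamma|Z\otimes\Gamma/Z,
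\]
where $\epsilon(Z)$ is the sign of the permutation moving $Z$ to the front of $J$.

\begin{prop}
These maps make $\LD$ a $\mathcal{GL}$-cooperad of cdgas. They induce such a structure on $\W$, and the four arrows of Theorem \ref{theomodel} are morphisms of $\mathcal{GL}$-cooperads.
\end{prop}
\begin{proof}
The description of the cycles of a product shows that $\Delta_F$ is multiplicative. Each term in the coproduct of a null diagram has a null factor, so $\Delta_F$ is defined on $\LD$. For $F_1<F_2$, both iterated coproducts are the same sum over the pairs of cycles $Z_1\subset Z_2$ with $F_{Z_i}\le F_i$.

The terms of $\Delta_F(\d\Gamma)$ are indexed by a contractible $j$ and a cycle of $\Gamma/j$. The cycles of $\Gamma/j$ correspond bijectively to the cycles $Z$ of $\Gamma$ for which either $j\in Z$, or $Z+j\notin\Cyc$. In the first case the term is $(\Gamma|Z)/j\otimes\Gamma/Z$. In the second case no cycle inside $Z+j$ contains $j$. So $j$ is automatically contractible in $\Gamma$, and the term is $\Gamma|Z\otimes(\Gamma/Z)/j$. These are exactly the terms of $\d\Delta_F(\Gamma)$, with the same signs.

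For a modular diagram, $\Gamma/Z$ has a null factor unless $F\cup Z$ is a flat of $\E$. Conversely, the term of a flat $Y$ in Coron's sum vanishes unless $Y\cap J$ is a cycle. The two coproducts therefore agree on $\MD$.

A term of $(\bar\theta\otimes\bar\theta)\Delta_F(\Gamma)$ can be nonzero only if $w_Z=\rk F_Z$ and $w_J-w_Z=\rk(F\vee F_J)-\rk F$. By \eqref{eqsub} this forces $w_J=\rk F_J$. The terms are then obtained by cutting admissible orderings in two, so their sum depends only on $\bar\theta(\Gamma)$. Hence $\Delta_F$ descends to $\W$. The compatibility with $\iota$ is immediate on the generators $e_H$, and the compatibility with $\I$ follows since $\iota$ is injective.
\end{proof}

\section{Round flats}\label{secround}
The \emph{holonomy Lie algebra} $\h(\L)$ has one generator $t_H$ for each atom $H$. Its relations are $[t_H,\sum_{H'\le\ell}t_{H'}]=0$, for all lines $\ell$ and atoms $H\le\ell$. It is graded by $P$, with $t_H$ in grading $(H,1)$. The part graded by the flats below $G$ is $\h([\zero,G])$. The algebra $\OS(\L)$ is Koszul if and only if the natural map to it from the Chevalley--Eilenberg cdga $C^\bullet(\h(\L))$ is a quasi-isomorphism \cite{PY}.

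We show that $\MD(\L)$ and $\h(\L)$ are both governed by the round flats. Suppose that a flat is the union of two smaller flats $X_1$ and $X_2$. Then
\begin{equation}\label{eqtwo}
\text{a line joining $X_1\setminus X_2$ to $X_2\setminus X_1$ has only two points.}
\end{equation}
Indeed a third point would lie in some $X_i$, which would then contain the line.

A set of circuits of a matroid is a \emph{linear class} if, whenever two of its members have a union of nullity $2$, it contains every circuit in that union.

\begin{theo}[Tutte's path theorem \cite{Tut}; see also \cite{BJL}]
In a connected matroid, any two circuits outside a linear class are joined by a sequence of circuits outside that class, in which the union of any two consecutive terms has nullity $2$ and contains a third circuit.
\end{theo}

\begin{prop}\label{propround}
If $\E$ is a modular diagram and $N$ is connected, then $F_J$ is round.
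\end{prop}
\begin{proof}
Let $C$ and $C'$ be distinct circuits of $N$ in a set $Z$ of nullity $2$. Removing from $Z$ an element of $C\setminus C'$ and an element of $C'\setminus C$ leaves a basis with fundamental circuits $C$ and $C'$. So Lemma \ref{lemmalabels}(iii) gives
\begin{equation}\label{eqtheta}
F_Z=F_C\vee F_{C'}.
\end{equation}

Suppose that $F_J=X_1\cup X_2$ for smaller flats $X_1$ and $X_2$. By \eqref{eqtheta}, the circuits with $F_C\le X_1\wedge X_2$ form a linear class. Since $F_J$ is the join of all the $F_C$, some circuit has its label in $X_1\setminus X_2$, and some circuit has its label in $X_2\setminus X_1$. By the path theorem there are two such circuits whose union has nullity $2$ and contains a third circuit $C''$. By \eqref{eqtheta}, any two of the three labels span the same line. So $F_{C''}$ is a third point on that line, which contradicts \eqref{eqtwo}.
\end{proof}

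For graphic matroids, the next lemma is part of the work of Lima-Filho and Schenck \cite{LS}. See L\"ofwall \cite{Lof} for related decompositions.

\begin{lemma}\label{lemmahol}
If a flat $F$ is not round, then $\h(\L)$ vanishes in grading $F$.
\end{lemma}
\begin{proof}
We may assume that $F=\un=X_1\cup X_2$. Let $\mathfrak k_1$ and $\mathfrak k_2$ be the subalgebras generated by the atoms of $X_1\setminus X_2$ and of $X_2\setminus X_1$. They commute by \eqref{eqtwo}. Let $H\in X_1\cap X_2$ and $H'\in X_1\setminus X_2$. All the points of the line $H\vee H'$ other than $H$ lie in $X_1\setminus X_2$, so the relations give $[t_H,t_{H'}]\in\mathfrak k_1$. The same holds for $\mathfrak k_2$. Hence
\[
\h(\L)=\h([\zero,X_1\wedge X_2])+\mathfrak k_1+\mathfrak k_2,
\]
and each summand is graded by flats below $X_1$ or below $X_2$.
\end{proof}

\begin{theo}\label{theoround}
Suppose that $[\zero,G]$ satisfies \textup{(K)} and \textup{(Q)} for every round flat $G>\zero$ of $\L$. This holds in particular if all the round flats are supersolvable. Then there is a quasi-isomorphism of cdgas
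\[
\MD(\L)\xrightarrow{\ \sim\ }C^\bullet(\h(\L)),
\]
and $\I_\L$ is a quasi-isomorphism if and only if $\OS(\L)$ is Koszul.
\end{theo}
\begin{proof}
We first pass to a minimal model, as in \cite{Sul}. Let $V$ be the span of the free generators of $\MD(\L)$, and let $\d_1:V\to V$ be the linear part of the differential. Choose a $P$-graded splitting $V=K\oplus B\oplus\d_1B$, where $\d_1$ vanishes on $K$ and is injective on $B$. By induction on the weight, $\MD(\L)$ is also free on $K\oplus B\oplus\d B$. The subalgebra generated by $B\oplus\d B$ has cohomology $\Q$. By Lemma \ref{lemmanak}, the quotient map
\[
\MD(\L)\to(\textstyle\bigwedge K,\delta)
\]
is a quasi-isomorphism, and $\delta$ has no linear part.

By Proposition \ref{propround}, $K$ is graded by round flats. For a round flat $G$, the part of $(\bigwedge K,\delta)$ of grading at most $G$ is a minimal model of $\MD([\zero,G])$, by Theorem \ref{theocoron}. By the hypothesis and the uniqueness of graded minimal models, it is isomorphic to $C^\bullet(\h([\zero,G]))$, compatibly with the maps to $\OS^1$ in weight $1$.

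It follows that $K$ is concentrated in degree $1$ and is finite-dimensional in each weight. So $(\bigwedge K,\delta)=C^\bullet(\mathfrak g)$ for a $P$-graded Lie algebra $\mathfrak g$, whose weight $1$ part has basis $(t_H)$. This Lie algebra vanishes in non-round gradings, and agrees with $\h(\L)$ below every round flat. The holonomy relations hold in $\mathfrak g$: on round lines by this agreement, and on the other lines by this vanishing. The resulting morphism $\h(\L)\to\mathfrak g$ is bijective in round gradings, and also in the other gradings by Lemma \ref{lemmahol}. This proves the first claim.

If $\OS(\L)$ is Koszul, then $\mathrm H(\MD(\L))$ and $\OS(\L)$ have the same finite dimension. Since $\mathrm H(\I_\L)$ is surjective, it is bijective. Conversely, if (Q) holds then $\mathrm H^\bullet(\h(\L))\simeq\OS(\L)$, and $\mathrm H^k(\h(\L))$ lies in weight $k$ for all $k$. The enveloping algebra of $\h(\L)$ is then Koszul, with Koszul dual $\OS(\L)$.
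\end{proof}

\begin{ex}
The round flats of a graphic matroid are complete graphs. So Theorem \ref{theoround} identifies the cohomology of $\MD(\L)$ for every graph, chordal or not. For the $4$-cycle it is the exterior algebra on four generators.
\end{ex}

\begin{cor}\label{corgpc}
Let $\L$ be the generalized parallel connection of $\L_1$ and $\L_2$ along a common flat which is modular in one of them. If $\L_1$ and $\L_2$ satisfy \textup{(K)} and \textup{(Q)}, then so does $\L$. In particular \textup{(Q)} does not imply \textup{(S)}.
\end{cor}
\begin{proof}
The matroids $\L_1$ and $\L_2$ are flats of $\L$ which cover its atoms, so each round flat lies in one of them. Conditions (K) and (Q) pass to flats, because of the $\L$-grading. Thus Theorem \ref{theoround} applies. By \cite[Theorem 3]{LLM}, generalized parallel connections preserve (K), so $\L$ satisfies (K) and (Q).

Parallel connections of supersolvable matroids need not be supersolvable. An example with $13$ real hyperplanes in rank $5$ is given in the introduction of \cite{Tsu}, and others are given in \cite{LLM}.
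\end{proof}

\section{Koszulness without enough modular diagrams}\label{seckos}
We define a geometric lattice $\L_{13}$ of rank $3$ on the points
\[
p,\quad u_0,\dots,u_3,\quad v_0,\dots,v_3,\quad a,\ b,\ x,\ y.
\]
It has $23$ lines. Seven of them are
\begin{gather*}
m=\{p,u_0,\dots,u_3\},\quad n=\{p,v_0,\dots,v_3\},\quad\{p,a,y\},\quad\{p,b,x\},\\
\beta=\{u_0,x,y\},\quad\alpha_y=\{v_0,y\},\quad\alpha_x=\{v_1,x\}.
\end{gather*}
The other sixteen are the lines $\ell_{ij}$, consisting of $u_i$, $v_j$ and the corresponding entry of the table
\[
\begin{array}{c|cccc}
&v_0&v_1&v_2&v_3\\\hline
u_0&a&b&\emptyset&\emptyset\\
u_1&x&y&a,b&\emptyset\\
u_2&b&\emptyset&y&a,x\\
u_3&\emptyset&a&x&b,y
\end{array}
\]
One reads off that any two points lie on exactly one line. There are $69$ incidences between points and lines, and the Poincar\'e polynomial is $(1+t)(1+12t+34t^2)$.

\begin{theo}\label{theoex}
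The algebra $\OS(\L_{13})$ is Koszul, but $\I_{\L_{13}}$ is not a quasi-isomorphism.
\end{theo}

We prove the second statement first. A \emph{clique} of a geometric lattice of rank $3$ is a set of lines, any two of which have a common point.

\begin{lemma}\label{lemmaclique}
If $\L$ has rank $3$, the part of $\MD(\L)$ of grading $\un$ and weight $3$ has a basis indexed by the cliques $J$ with $\bigwedge J=\zero$. The element indexed by $J$ has degree $6-|J|$.
\end{lemma}
\begin{proof}
Consider a nonzero diagram in this part. By Lemma \ref{lemmalabels}(ii) we have $\rk F_A=w_A$ for all $A$, and $N$ has no coloop and no series pair. Hence each $F_{J-j}$ is a line, and $F_{J-i-j}$ is a point lying on both $F_{J-i}$ and $F_{J-j}$. By Lemma \ref{lemmalabels}(iii) these two lines are distinct. By the same lemma, if $w_{J-i-j-k}=0$ then the points $F_{J-i-j}$ and $F_{J-i-k}$ are distinct. It follows that $F_A=\bigwedge_{j\notin A}F_{J-j}$ for all $A$. The lines $F_{J-j}$ thus form a clique with meet $\zero$. This clique determines the diagram, and the diagram has no nontrivial automorphism.

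Conversely, let $J$ be such a clique. Put $F_A=\bigwedge(J\setminus A)$ and
\[
\rho(A\cup X)=|A|-\rk F_A+\rk(F_A\vee X)\qquad(A\subset J,\ X\subset\At(\L)).
\]
As $J$ is a clique, adding an element to $A$ raises $\rk F_A$ by at most $1$. By \eqref{eqsub}, adding any element to $A\cup X$ raises $\rho$ by $0$ or $1$. An atom $H$ leaves $\rho$ unchanged exactly when $H\le F_A\vee X$. An element $j\in J\setminus A$ leaves it unchanged exactly when $F_A<F_{A+j}\le F_A\vee X$.

Suppose that two elements each leave $\rho$ unchanged. We claim that they do so together. This is clear unless both lie in $J$, say $i$ and $j$. In that case $F_{A+i}$ and $F_{A+j}$ cover their meet $F_A$. Their join is then $F_{A+i+j}$, of rank $\rk F_A+2$, and the claim follows. So $\rho$ is the rank function of a matroid. The closure of $A\cup X$ meets $\At(\L)$ in $F_A\vee X$, which gives \eqref{eqmod}. This is the required diagram.
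\end{proof}

\begin{proof}[Proof that $\I_{\L_{13}}$ is not a quasi-isomorphism]
We compute $\sum(-1)^{|J|}$ over all cliques. The only lines missing $m$ are $\alpha_x$ and $\alpha_y$. The cliques containing neither of them cancel in pairs, by adding or removing $m$. The only line missing $n$ is $\beta$. The remaining cliques without $\beta$ cancel in the same way, using $n$. Since $\alpha_x$ and $\alpha_y$ are disjoint, we are left with two disjoint families: the cliques containing $\{\alpha_y,\beta\}$, and those containing $\{\alpha_x,\beta\}$.

A clique of the first family consists of $\alpha_y$, $\beta$, a subset $\tau$ of $\{\ell_{00},\ell_{10}\}$, and any set of further lines through $y$ which meet all the lines of $\tau$. Among the further lines through $y$, the line $\ell_{00}$ meets only $\{p,a,y\}$, and $\ell_{10}$ meets only $\ell_{11}$. So the sum for fixed $\tau$ vanishes unless $\tau=\{\ell_{00},\ell_{10}\}$, in which case it is $1$. The second family likewise contributes $1$, through the clique $\{\alpha_x,\beta,\ell_{01},\ell_{11}\}$. The total is $2$.

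The cliques with $\bigwedge J\ne\zero$ contribute $1-23+(69-13)=34$. By Lemma \ref{lemmaclique}, the Euler characteristic of $\MD(\L_{13})$ in grading $\un$ and weight $3$ is $2-34=-32$. That of $\OS(\L_{13})$ is $-34$.
\end{proof}

We prove Koszulness by adding the points one at a time. Let $S$ be a set of points containing $p$. Its lines are the traces on $S$, with at least two points, of the lines of $\L_{13}$. Let $\mathfrak g(S)$ be the Lie algebra generated by the points $s\in S-p$, with the relations
\[
\Big[s,\sum_{s'\in\ell}s'\Big]=0\qquad(s\in\ell,\ \ell\text{ a line of }S\text{ avoiding }p).
\]
It has $b_1=|S|-1$ generators and $b_2=\sum_{\ell\not\ni p}(|\ell|-1)$ independent relations. Let $U(S)$ be its enveloping algebra. For $p\in S'\subset S$, sending the points outside $S'$ to zero defines a morphism $\mathfrak g(S)\to\mathfrak g(S')$.

The exact sequence
\begin{equation}\label{eqres}
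U(S)^{b_2}\to U(S)^{b_1}\to U(S)\to\Q\to0
\end{equation}
shows that the dimensions $h_k$ of the components of $U(S)$ satisfy $h_k\ge b_1h_{k-1}-b_2h_{k-2}$. Equality holds for all $k$ exactly when the first map is injective (compare Anick \cite{Ani}). In that case we call $S$ \emph{good}. Equivalently, $U(S)$ has Hilbert series $(1-b_1t+b_2t^2)^{-1}$.

\begin{lemma}\label{lemmaadd}
Let $s\in S-p$, and suppose that $S-s$ is good. For each line $\ell$ of $S$ which contains $s$ and avoids $p$, put $\sigma_\ell=\sum_{s'\in\ell-s}s'$. If the $\sigma_\ell$ freely generate a free Lie subalgebra of $\mathfrak g(S-s)$, then $S$ is good.
\end{lemma}
\begin{proof}
Let $r$ be the number of these lines, and let $T\subset U(S-s)$ be the free algebra generated by the $\sigma_\ell$. By the Poincar\'e--Birkhoff--Witt theorem, $U(S-s)=E\otimes T$ for some graded subspace $E$. Filter $U(S)$ by the powers of the ideal generated by $s$. In the associated graded algebra the relations of $U(S-s)$ hold, and $s$ commutes with $T$. That algebra is therefore spanned by the products $EsEs\cdots sET$.

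Writing $h$ for Hilbert series, we obtain the coefficientwise bound
\[
h_{U(S)}\le\frac{h_Eh_T}{1-t\,h_E}=\frac1{h_{U(S-s)}^{-1}-t(1-rt)}=\frac1{1-b_1t+b_2t^2}.
\]
Together with $h_k\ge b_1h_{k-1}-b_2h_{k-2}$, this gives equality, by induction on $k$.
\end{proof}

The configuration behind the next lemma was found by taking a complete principal truncation, which is the first mechanism of \cite{LLM}. The proof does not use their results.

\begin{lemma}\label{lemmafree}
Let $\mathfrak g$ be generated by $u_0,\dots,u_3,v_0,\dots,v_3$ and $c$, subject to the relations of the lines $\{u_i,v_i,c\}$ and $\{u_i,v_j\}$ for $i\ne j$. Let $\pi$ be a permutation of $\{1,2,3\}$, and put $z_i=u_i+v_{\pi(i)}$. Then $u_0,v_0,z_1,z_2,z_3$ freely generate a free Lie subalgebra of $\mathfrak g$.
\end{lemma}
\begin{proof}
Let $u_i$ act on the free Lie algebra $\mathrm{Lie}(v_0,\dots,v_3,c)$ by the derivation $D_i$ with
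\[
D_iv_i=[v_i,c],\qquad D_ic=[c,v_i],\qquad D_iv_j=0\quad(j\ne i).
\]
The defining relations hold in $\mathrm{Lie}(v_0,\dots,v_3,c)\rtimes\mathrm{Lie}(u_0,\dots,u_3)$, so it suffices to prove freeness there.

Let $\mathfrak f$ be the free Lie algebra on our five symbols. Projecting to $\mathrm{Lie}(u_0,\dots,u_3)$ shows that any relation lies in the ideal of $\mathfrak f$ generated by $v_0$. By Lazard elimination \cite{Reu}, this ideal is free on the elements $\ad(\omega)v_0$, where $\omega$ runs over the words in $u_0,z_1,z_2,z_3$. Their images lie in the ideal $\mathfrak i$ of $\mathrm{Lie}(v_0,\dots,v_3,c)$ generated by $v_0$, which is also free. It is therefore enough to show that these images are linearly independent in $\mathfrak i/[\mathfrak i,\mathfrak i]$.

By Lazard elimination again, $W\mapsto\ad(W)v_0$ identifies $\mathfrak i/[\mathfrak i,\mathfrak i]$ with the free associative algebra on $v_1,v_2,v_3,c$. Under this identification
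\[
u_0\cdot W=-Wc,\qquad z_i\cdot W=v_{\pi(i)}W+D_iW.
\]
Write a word as $W=W_0cW_1\cdots cW_q$, where the blocks $W_k$ do not contain $c$. Define its \emph{shape} to be $(-q,|W_q|,\dots,|W_0|)$, and order shapes lexicographically.

The element $z_i\cdot W$ is the sum of one word $W'$ and of terms of smaller shape. The word $W'$ is obtained by inserting a letter at the start of $W_q$, namely $v_{\pi(i)}$ if $q=0$, and $v_i$ if $q>0$. Both $W\mapsto W'$ and $W\mapsto Wc$ act on shapes by strictly increasing maps. By induction, $\omega\cdot1$ is $\pm W(\omega)$ plus terms of smaller shape, for a single word $W(\omega)$. The blocks of $W(\omega)$ record the letters $z_i$ applied before, between and after the occurrences of $u_0$. So $\omega\mapsto W(\omega)$ is injective, and the elements $\omega\cdot1$ are linearly independent.
\end{proof}

\begin{proof}[Proof that $\OS(\L_{13})$ is Koszul]
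The set $m$ is good, since $U(m)$ is free. Add the points $v_0,\dots,v_3,a,b$ in this order. At each step the map to $\mathfrak g(m)$ sends the $\sigma_\ell$ to the four free generators $u_i$. So Lemma \ref{lemmaadd} applies.

Next add $y$, and map to $\mathfrak g(m\cup n\cup\{a\})$. The $\sigma_\ell$ become
\[
u_0,\quad v_0,\quad u_1+v_1,\quad u_2+v_2,\quad u_3+v_3.
\]
Since $u_0,v_0,a$ are collinear, Lemma \ref{lemmafree} applies with $c=a$, after relabeling the $v_j$. Finally add $x$, and map to $\mathfrak g(m\cup n\cup\{b\})$. The $\sigma_\ell$ become
\[
u_0,\quad v_1,\quad u_1+v_0,\quad u_2+v_3,\quad u_3+v_2.
\]
Since $u_0,v_1,b$ are collinear, Lemma \ref{lemmafree} applies with $c=b$, again after relabeling. Hence the set $S$ of all $13$ points is good.

Sequence \eqref{eqres} is then a linear resolution of length $2$. So $U(S)$ is Koszul, and its quadratic dual vanishes in degrees greater than $2$. That dual is the quadratic cover of $A=\OS(\L_{13})/(e_p)$, and it therefore equals $A$. Thus $A$ is Koszul. So is $\OS(\L_{13})$, which is the tensor product of $A$ with an exterior algebra on one generator.
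\end{proof}

Of the six implications between (S), (K) and (Q), five are now settled. Condition (S) implies the other two, neither of those implies (S), and (K) does not imply (Q). We have not been able to settle the last one.

\begin{question}
If $\I_\L$ is a quasi-isomorphism, must $\OS(\L)$ be Koszul?
\end{question}

A counterexample of minimal rank would be round. Otherwise its round flats would be proper, they would satisfy (Q) and hence (K), and Theorem \ref{theoround} would apply.

\end{document}
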